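\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{claim}{Claim}

\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\begin{document}

\title{\Large\bf
A saturation theorem for tensor products \\
over Kac--Moody algebras whose off-diagonal \\
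Cartan entries are at most $-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Fg$ be a symmetrizable Kac--Moody algebra, and let $V(\lambda)$ denote
its integrable module of highest weight $\lambda$.
Saturation factors for the tensor products $V(\lambda) \otimes V(\mu)$
are known to exist in finite and untwisted affine types.
In this paper, we solve the saturation problem, in every rank,
when all off-diagonal entries of the Cartan matrix are at most $-2$;
in rank at least $2$, these algebras are of indefinite type, except for $A_{1}^{(1)}$.
For dominant integral weights $\lambda$, $\mu$, $\nu$ with $\lambda+\mu-\nu$
in the root lattice and for any $N \ge 2$, we prove that $V(N\nu)$ occurs in
$V(N\lambda) \otimes V(N\mu)$ if and only if $\nu-\lambda$ is a weight of $V(\mu)$
and $\nu-\mu$ is a weight of $V(\lambda)$.
The same holds for $N=1$ unless some simple root has coefficient $1$ in $\lambda+\mu-\nu$.
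It follows that the saturation factors are exactly the integers $N \ge 2$.
When $\lambda-\mu$ is dominant, we obtain the same criterion
for every symmetrizable Cartan matrix with no entry $-1$.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

In \cite{KT}, Knutson and Tao proved the saturation theorem for Littlewood--Richardson coefficients.
The corresponding problem can be posed for any symmetrizable Kac--Moody algebra $\Fg$.
Let $P^{+}$ be the set of dominant integral weights, $Q$ the root lattice,
and $V(\lambda)$ the integrable irreducible module of highest weight $\lambda \in P^{+}$.
A positive integer $d$ is called a saturation factor for $\Fg$ if,
for all $\lambda,\mu,\nu \in P^{+}$ with $\lambda+\mu-\nu \in Q$,
\begin{equation*}
V(N\nu) \subset V(N\lambda) \otimes V(N\mu) \ \text{for some $N \ge 1$}
\quad \Longrightarrow \quad
V(d\nu) \subset V(d\lambda) \otimes V(d\mu).
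\end{equation*}
The theorem of \cite{KT} says that $d=1$ works in type $A$.
Kapovich and Millson (\cite{KM}) found a saturation factor in every finite type,
and it was recently proved in \cite{O} that $d=1$ works in type $D$.

When $\Fg$ is infinite-dimensional, the semigroup of triples $(\lambda,\mu,\nu)$ with
$V(\nu) \subset V(\lambda) \otimes V(\mu)$ need not be finitely generated,
and so the existence of a saturation factor is already a problem.
Brown and Kumar (\cite{BK}) proved that every $d \ge 2$ is a saturation factor in type $A_{1}^{(1)}$,
and that $4$ is one in type $A_{2}^{(2)}$.
Ressayre (\cite{R}) then obtained saturation factors in all untwisted affine types.
These proofs use the Goddard--Kent--Olive action of the Virasoro algebra on multiplicity spaces,
which is special to affine types.
For general $\Fg$, the faces of the cone spanned by the semigroup are studied in \cite{KR};
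however, to the best of our knowledge,
no saturation factor has been known for any algebra of indefinite type.

In this paper, we determine all saturation factors when the Cartan matrix
$(a_{ij})_{i,j \in I}$, of arbitrary size $|I| \ge 2$, satisfies $a_{ij} \le -2$ for all $i \ne j$.
The only such algebra that is not of indefinite type is $A_{1}^{(1)}$.
To state the result, we recall that $V(\nu)$ can occur in $V(\lambda) \otimes V(\mu)$ only if
\begin{equation} \label{eq:intro}
\text{$\nu-\lambda$ is a weight of $V(\mu)$, and $\nu-\mu$ is a weight of $V(\lambda)$.}
\end{equation}
We prove (Corollary~\ref{cor:sat}) that for the algebras above, \eqref{eq:intro} is also sufficient,
provided that no simple root has coefficient $1$ in $\lambda+\mu-\nu$.
Consequently, if $\lambda+\mu-\nu \in Q$, then for every $N \ge 2$,
\begin{equation*}
V(N\nu) \subset V(N\lambda) \otimes V(N\mu)
\quad \Longleftrightarrow \quad \text{\eqref{eq:intro} holds}.
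\end{equation*}
Thus every integer $d \ge 2$ is a saturation factor,
whatever the rank and the size of the entries $a_{ij}$; the integer $1$ is not.
In type $A_{1}^{(1)}$, this recovers the result of \cite{BK}.

We deduce this from our main result (Theorem~\ref{thm:main}),
which applies to every symmetrizable Cartan matrix with no entry $-1$,
and gives the same criterion under the additional hypothesis that $\lambda-\mu+\nu$ is dominant.
This hypothesis holds whenever $\lambda-\mu$ is dominant.
In particular, it holds for tensor squares, and for the products $V(m\rho) \otimes V(n\rho)$ with $m \ge n$,
which were studied in finite and affine types in \cite{JK} and \cite{BJ}
in connection with a conjecture of Kostant (see Corollary~\ref{cor:rho}).
We do not settle the existence of a saturation factor for an arbitrary symmetrizable algebra:
our argument does not apply if some entry equals $-1$,
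and it needs the additional hypothesis if some entry equals $0$.

The proof is constructive.
We work in the realization of crystal bases by sequences of integers
due to Kashiwara (\cite{Kas93}) and Nakashima--Zelevinsky (\cite{NZ}, \cite{N}).
Instead of the full system of inequalities describing the crystal $B(\lambda)$,
we use a smaller region in which each coordinate is bounded by
a single linear function of the preceding ones.
We then build the required element of this region one coordinate at a time.

The paper is arranged as follows.
In Section~\ref{sec:review}, we set up notation and collect the facts that we need about
weights of integrable modules and about crystals.
In Section~\ref{sec:main}, we state Theorem~\ref{thm:main} and derive its corollaries.
We then introduce the region mentioned above,
prove three lemmas on the set of weights of $V(\mu)$,
and combine these to prove Theorem~\ref{thm:main}.

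\section{Weights and crystals of integrable modules.}
\label{sec:review}

\subsection{Kac--Moody algebras.}
\label{subsec:km}

Let $(a_{ij})_{i,j \in I}$ be a symmetrizable generalized Cartan matrix with $2 \le |I| < \infty$.
Let $\Fg$ be the associated complex Kac--Moody algebra, with Cartan subalgebra $\Fh$,
simple roots $\alpha_{i}$, simple coroots $\alpha_{i}^{\vee}$,
and Chevalley generators $e_{i}$, $f_{i}$;
our convention is that $a_{ij}=\pair{\alpha_{j}}{\alpha_{i}^{\vee}}$.
We set $Q:=\bigoplus_{i \in I}\BZ\alpha_{i}$ and $Q^{+}:=\sum_{i \in I}\BZ_{\ge 0}\alpha_{i}$.
We write
\begin{equation*}
\xi(i):=\pair{\xi}{\alpha_{i}^{\vee}} \quad \text{for $\xi \in \Fh^{\ast}$},
\qquad
\gamma=\sum_{i \in I}\gamma_{i}\alpha_{i} \quad \text{for $\gamma \in Q$}.
\end{equation*}
Let $P^{+}$ be the set of $\lambda \in \Fh^{\ast}$ such that $\lambda(i) \in \BZ_{\ge 0}$ for all $i \in I$,
and set $I_{\lambda}:=\{i \in I \mid \lambda(i) > 0\}$ for $\lambda \in P^{+}$.
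We fix $\Lambda_{i},\,\rho \in P^{+}$ with $\Lambda_{i}(j)=\delta_{ij}$ and $\rho(j)=1$ for all $j \in I$.

We write $i \sim j$, and call $i$ and $j$ neighbors, if $i \ne j$ and $a_{ij} \ne 0$;
in this case, we set $m_{ij}:=-a_{ij}$.
Connectedness of subsets of $I$ refers to this graph.
For $\gamma \in Q^{+}$, we set $\supp\gamma:=\{i \in I \mid \gamma_{i} > 0\}$.

From now on, we assume that no entry $a_{ij}$ is equal to $-1$, that is,
\begin{equation} \label{eq:A}
m_{ij} \ge 2 \quad \text{whenever $i \sim j$}.
\end{equation}
Then, for $\gamma \in Q^{+}$ and $i \in I$,
\begin{equation} \label{eq:basic}
\gamma(i)=2\gamma_{i}-\sum_{j \sim i}m_{ij}\gamma_{j}
\le 2\Bigl(\gamma_{i}-\sum_{j \sim i}\gamma_{j}\Bigr).
\end{equation}
In particular, if $\gamma(i) > 0$, then $\gamma_{i} > \gamma_{j}$ for all $j \sim i$.
Hence no two vertices $i$ with $\gamma(i) > 0$ are neighbors.

\subsection{Weights of integrable modules.}
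\label{subsec:wt}

In this subsection, we fix $\mu \in P^{+}$, and set
\begin{equation*}
D(\mu):=\bigl\{\gamma \in Q \mid \text{$\mu-\gamma$ is a weight of $V(\mu)$}\bigr\} \subset Q^{+}.
\end{equation*}
For $\gamma \in Q$ and $i \in I$, we set
$r_{i}\gamma:=\gamma-(\gamma(i)-\mu(i))\alpha_{i}$,
so that $\mu-r_{i}\gamma$ is the image of $\mu-\gamma$ under the simple reflection $s_{i}$.

\begin{prop}[{see \cite[Propositions~3.6, 3.7, and 11.2]{Kac}}] \label{prop:wt}
\mbox{}
\begin{enumerate}
\item Let $\gamma \in Q$ and $i \in I$.
Then $\gamma \in D(\mu)$ if and only if $r_{i}\gamma \in D(\mu)$.
In this case, every element of $\gamma+\BZ\alpha_{i}$ between $\gamma$ and $r_{i}\gamma$ lies in $D(\mu)$.

\item If $\gamma \in D(\mu)$, then every connected component of $\supp\gamma$ meets $I_{\mu}$.
The converse holds for those $\gamma \in Q^{+}$ for which $\mu-\gamma \in P^{+}$.
\end{enumerate}
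\end{prop}

The first assertion of (2) needs no dominance assumption, because the generators $f_{i}$
belonging to different components of $\supp\gamma$ commute.

\begin{lem} \label{lem:wt}
\mbox{}
\begin{enumerate}
\item Let $\gamma \in Q$ and $N \ge 1$. Then $\gamma \in D(\mu)$ if and only if $N\gamma \in D(N\mu)$.

\item Let $\gamma',\gamma'' \in Q^{+}$ have disjoint supports with no edge between them.
Then $\gamma'+\gamma'' \in D(\mu)$ if and only if $\gamma',\,\gamma'' \in D(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every weight of $V(\mu)$ is conjugate to a dominant one under the Weyl group.
Hence $\gamma \in D(\mu)$ if and only if $\mu-\gamma$ is conjugate to some $\mu-\bar{\gamma} \in P^{+}$
such that $\bar{\gamma} \in Q^{+}$ and every component of $\supp\bar{\gamma}$ meets $I_{\mu}$.
For $\gamma \in Q$, this condition is unchanged when $\mu$ and $\gamma$ are multiplied by $N$.
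This proves (1).

We prove (2) by induction on the height of $\gamma:=\gamma'+\gamma''$.
If $\mu-\gamma \in P^{+}$, then also $\mu-\gamma',\,\mu-\gamma'' \in P^{+}$,
and Proposition~\ref{prop:wt}\,(2) applies.
Otherwise, $\gamma(i) > \mu(i)$ for some $i \in \supp\gamma$, say $i \in \supp\gamma'$.
Then $r_{i}\gamma=r_{i}\gamma'+\gamma''$.
If $r_{i}\gamma' \notin Q^{+}$, then neither $\gamma$ nor $\gamma'$ lies in $D(\mu)$.
If $r_{i}\gamma' \in Q^{+}$, then we apply the induction hypothesis to $r_{i}\gamma'$ and $\gamma''$.
\end{proof}

\subsection{Crystals and tensor products.}
\label{subsec:crystal}

Let $(i_{1},i_{2},\dots)$ be an infinite sequence in $I$ such that $i_{k} \ne i_{k+1}$ for all $k$,
and such that each element of $I$ appears infinitely often.
For $k \ge 1$, let $k^{+}$ be the smallest $l > k$ with $i_{l}=i_{k}$,
and let $k^{-}$ be the largest $l < k$ with $i_{l}=i_{k}$; if there is no such $l$, we set $k^{-}:=0$.

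Let $\BZ^{\infty}$ be the set of sequences $\bx=(x_{1},x_{2},\dots)$ of integers
with only finitely many nonzero terms. For $\bx \in \BZ^{\infty}$, we set
\begin{equation} \label{eq:sigma}
|\bx|:=\sum_{k \ge 1}x_{k}\alpha_{i_{k}}, \qquad
\sigma_{k}(\bx):=x_{k}+\sum_{l > k}a_{i_{k}i_{l}}x_{l}, \qquad
\ve_{i}(\bx):=\max_{i_{k}=i}\sigma_{k}(\bx) \ge 0.
\end{equation}
Let $M_{i}(\bx)$ be the set of $k$ such that $i_{k}=i$ and $\sigma_{k}(\bx)=\ve_{i}(\bx)$.
The element $\tf_{i}\bx$ is obtained by adding $1$ to the coordinate in position $\min M_{i}(\bx)$.
If $\ve_{i}(\bx) > 0$, then $M_{i}(\bx)$ is finite, and
$\te_{i}\bx$ is obtained by subtracting $1$ from the coordinate in position $\max M_{i}(\bx)$;
in this case, $\tf_{i}\te_{i}\bx=\bx$ and $\ve_{i}(\te_{i}\bx)=\ve_{i}(\bx)-1$ (see \cite{NZ}).

\begin{thm}[{\cite{Kas91}, \cite{Kas93}; see also \cite{NZ}, \cite{N}}] \label{thm:crystal}
Let $\lambda \in P^{+}$. The crystal basis of $V(\lambda)$ can be identified with a subset
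$B(\lambda) \subset \BZ^{\infty}$, in which $\bx$ has weight $\lambda-|\bx|$,
in such a way that the following hold.
\begin{enumerate}
\item The zero sequence lies in $B(\lambda)$.
If $\bx \in B(\lambda)$ and $\ve_{i}(\bx)+\lambda(i)-|\bx|(i) > 0$, then $\tf_{i}\bx \in B(\lambda)$.

\item For $\mu,\nu \in P^{+}$, the multiplicity of $V(\nu)$ in $V(\lambda) \otimes V(\mu)$
is the number of $\bx \in B(\lambda)$ such that $|\bx|=\lambda+\mu-\nu$ and
$\ve_{i}(\bx) \le \mu(i)$ for all $i \in I$.
\end{enumerate}
\end{thm}

\begin{rem} \label{rem:vanish}
Let $\Fn^{-}$ be the subalgebra generated by the $f_{i}$.
The multiplicity in (2) is also the dimension of the weight $\nu$ part of
the $\Fn^{-}$-coinvariants of $V(\lambda) \otimes V(\mu)$.
By the standard presentation of integrable modules, this is the weight $\nu-\lambda-\mu$ part of
\begin{equation*}
U(\Fn^{-}) \Big/ \sum_{i \in I}
\Bigl(U(\Fn^{-})f_{i}^{\lambda(i)+1}+f_{i}^{\mu(i)+1}U(\Fn^{-})\Bigr).
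\end{equation*}
We use this only in two examples.
\end{rem}

\section{Main result and its proof.}
\label{sec:main}

\subsection{Main result.}
\label{subsec:main}

Recall that \eqref{eq:A} is assumed throughout.

\begin{thm} \label{thm:main}
Let $\lambda,\mu,\nu \in P^{+}$ be such that $\beta:=\lambda+\mu-\nu$ lies in $Q^{+}$. Assume that
\begin{equation} \label{eq:hyp}
\beta_{i} \ne 1 \quad \text{and} \quad \beta(i) \le 2\lambda(i) \qquad \text{for all $i \in I$}.
\end{equation}
Then the following conditions are equivalent{\rm:}
\begin{enumerate}
\item[{\rm(a)}] $V(\nu) \subset V(\lambda) \otimes V(\mu)${\rm;}
\item[{\rm(b)}] $\nu-\lambda$ is a weight of $V(\mu)$, and $\nu-\mu$ is a weight of $V(\lambda)${\rm;}
\item[{\rm(c)}] $\beta \in D(\mu)$, and every connected component of $\supp\beta$ meets $I_{\lambda}$.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{subsec:proof}.
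The second condition in \eqref{eq:hyp} says that $\lambda-\mu+\nu$ is dominant,
and condition (b) says that $\beta \in D(\lambda) \cap D(\mu)$.
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) hold without \eqref{eq:hyp},
by Theorem~\ref{thm:crystal}\,(2) and Proposition~\ref{prop:wt}\,(2).

\begin{cor} \label{cor:sat}
Assume that $a_{ij} \le -2$ for all $i \ne j$.
Let $\lambda,\mu,\nu \in P^{+}$ be such that $\beta:=\lambda+\mu-\nu \in Q$.
\begin{enumerate}
\item If $\beta_{i} \ne 1$ for all $i \in I$, then
$V(\nu) \subset V(\lambda) \otimes V(\mu)$ if and only if {\rm(b)} holds.

\item For every $N \ge 2$, we have
$V(N\nu) \subset V(N\lambda) \otimes V(N\mu)$ if and only if {\rm(b)} holds.

\item The saturation factors for $\Fg$ are exactly the integers $d \ge 2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Both conditions imply that $\beta \in Q^{+}$, so we assume this.
Any two vertices are neighbors, and hence by \eqref{eq:basic},
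there is at most one $i$ with $\beta(i) > 0$.
If there is one, then we may assume, by exchanging $\lambda$ and $\mu$, that $\lambda(i) \ge \mu(i)$.
Since $\nu$ is dominant, we get $\beta(i) \le \lambda(i)+\mu(i) \le 2\lambda(i)$.
Thus \eqref{eq:hyp} holds, and Theorem~\ref{thm:main} applies.

(2) Apply (1) to $(N\lambda,N\mu,N\nu)$, and use Lemma~\ref{lem:wt}\,(1).

(3) If $V(N\nu) \subset V(N\lambda) \otimes V(N\mu)$ for some $N \ge 1$,
then (b) holds by Lemma~\ref{lem:wt}\,(1).
Hence, by (2), every $d \ge 2$ is a saturation factor.
Now take $i \ne j$, $\lambda=\mu=\Lambda_{i}$, and $\beta=\alpha_{i}+\alpha_{j}$.
Then $\beta(k) \le 0$ for all $k$, so that $\nu \in P^{+}$, and (b) holds by Proposition~\ref{prop:wt}\,(2).
By (2), we have $V(2\nu) \subset V(2\lambda) \otimes V(2\mu)$.
However, both $f_{i}f_{j}$ and $f_{j}f_{i}$ vanish in the quotient in Remark~\ref{rem:vanish},
and hence $V(\nu)$ does not occur in $V(\lambda) \otimes V(\mu)$.
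\end{proof}

In the next corollary, the Cartan matrix may have zero entries.

\begin{cor} \label{cor:rho}
\mbox{}
\begin{enumerate}
\item The assertions {\rm(1)} and {\rm(2)} of Corollary~\ref{cor:sat}
hold under \eqref{eq:A} alone if $\lambda-\mu \in P^{+}$.

\item Let $\nu \in P^{+}$ be such that $\beta:=2\rho-\nu \in Q^{+}$.
Then $V(N\nu) \subset V(N\rho) \otimes V(N\rho)$ for all $N \ge 2$,
and also for $N=1$ if $\beta_{i} \ne 1$ for all $i \in I$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), we have $\beta(i) \le \lambda(i)+\mu(i) \le 2\lambda(i)$ for all $i$, and so the proof above applies.
For (2), it suffices to show that $\beta \in D(\rho)$.
We have $\beta(i) \le 2$ for all $i$. Let $J$ be the set of $j$ with $\beta(j)=2$;
no two of its elements are neighbors.
Applying the $r_{j}$, $j \in J$, we obtain $\gamma:=\beta-\sum_{j \in J}\alpha_{j} \in Q^{+}$.
If $k \sim j \in J$, then $\gamma_{k} \le \gamma_{j}$, and hence $\gamma(k) \le 0$ by \eqref{eq:basic}.
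It follows that $\rho-\gamma \in P^{+}$, and we conclude by Proposition~\ref{prop:wt}.
\end{proof}

\begin{rem}
The restriction for $N=1$ in Corollary~\ref{cor:rho}\,(2) cannot be dropped.
If $m_{ij} \ge 4$, then $\nu:=2\rho-3\alpha_{i}-\alpha_{j}$ is dominant.
All of the monomials $f_{i}^{a}f_{j}f_{i}^{3-a}$ vanish in the quotient in Remark~\ref{rem:vanish},
so $V(\nu)$ does not occur in $V(\rho) \otimes V(\rho)$.
\end{rem}

\subsection{A sufficient condition for membership in $B(\lambda)$.}
\label{subsec:tame}

In this subsection, we fix $\lambda \in P^{+}$ and a sequence $(i_{1},i_{2},\dots)$
as in Section~\ref{subsec:crystal}.

\begin{dfn} \label{dfn:tame}
For $\bx \in \BZ^{\infty}$ and $k \ge 1$, with $i:=i_{k}$, we set
\begin{equation} \label{eq:L}
L_{k}(\bx):=
\begin{cases}
\displaystyle \lambda(i)+\sum_{l < k,\ i_{l} \sim i}m_{ii_{l}}x_{l} & \text{if $k^{-}=0$}, \\[6mm]
\displaystyle \sum_{k^{-} < l < k,\ i_{l} \sim i}(m_{ii_{l}}-1)x_{l} & \text{if $k^{-} > 0$}.
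\end{cases}
\end{equation}
We say that $\bx$ is $\lambda$-tame if $0 \le x_{k} \le L_{k}(\bx)$ for all $k \ge 1$.
\end{dfn}

As in \cite{NZ} and \cite{N}, we prove that a set of sequences lies in the crystal
by showing that it is stable under the operators $\te_{i}$.

\begin{prop} \label{prop:tame}
Every $\lambda$-tame sequence lies in $B(\lambda)$.
\end{prop}

\begin{proof}
We argue by induction on $\sum_{k}x_{k}$. Let $\bx \ne 0$ be $\lambda$-tame.
At the last nonzero coordinate $x_{l}$, we have $\sigma_{l}(\bx)=x_{l} > 0$.
Hence there is $i \in I$ with $\ve_{i}(\bx) > 0$.
We set $k:=\max M_{i}(\bx)$ and $\bx':=\te_{i}\bx$.

First we show that $\bx'$ is $\lambda$-tame.
If $i_{a}=i$, then it follows from \eqref{eq:sigma} and $x_{a^{+}} \le L_{a^{+}}(\bx)$ that
\begin{equation*}
\sigma_{a}(\bx)-\sigma_{a^{+}}(\bx)
= x_{a}+x_{a^{+}}-\sum_{a < l < a^{+},\ i_{l} \sim i}m_{ii_{l}}x_{l}
\le x_{a}-\sum_{a < l < a^{+},\ i_{l} \sim i}x_{l}.
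\end{equation*}
For every $n > k$ with $i_{n}=i$, we have $\sigma_{k}(\bx) > \sigma_{n}(\bx)$ by the choice of $k$.
Summing the inequality above over all $a$ with $k \le a < n$ and $i_{a}=i$, we obtain
\begin{equation} \label{eq:sum}
\sum_{k < l < n,\ i_{l} \sim i}x_{l}
\ \le \ \sum_{k \le a < n,\ i_{a}=i}x_{a}-1
\ = \ \sum_{k \le a < n,\ i_{a}=i}x'_{a}.
\end{equation}
Taking $n=k^{+}$, we see that $x'_{k} \ge 0$.
The bound $L_{p}$ changes in passing from $\bx$ to $\bx'$ only if $i_{p} \sim i$ and $p^{-} < k < p$.
For such $p$, let $n$ be the smallest integer greater than $p$ with $i_{n}=i$.
Then $x_{p}$ appears on the left-hand side of \eqref{eq:sum}.
Also, every $a$ on the right-hand side satisfies $p^{-} < a < p$,
and by \eqref{eq:A}, the coordinate $x'_{a}$ has coefficient at least $1$ in $L_{p}(\bx')$.
Therefore, $x'_{p}=x_{p} \le L_{p}(\bx')$.
Thus $\bx'$ is $\lambda$-tame, and so $\bx' \in B(\lambda)$ by the induction hypothesis.

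Next, let $q$ be the smallest integer with $i_{q}=i$. Then
\begin{equation*}
|\bx|(i)=\sigma_{q}(\bx)+x_{q}-\sum_{l < q,\ i_{l} \sim i}m_{ii_{l}}x_{l}
\le \ve_{i}(\bx)+\lambda(i).
\end{equation*}
Hence $\ve_{i}(\bx')+\lambda(i)-|\bx'|(i)=\ve_{i}(\bx)+\lambda(i)-|\bx|(i)+1 > 0$.
By Theorem~\ref{thm:crystal}\,(1), we conclude that $\bx=\tf_{i}\bx' \in B(\lambda)$.
\end{proof}

\subsection{Three lemmas on the set $D(\mu)$.}
\label{subsec:lem}

In this subsection, we fix $\mu \in P^{+}$, and give conditions under which
a simple root can be subtracted from an element of $D(\mu)$.

\begin{lem} \label{lem:two}
Let $\gamma \in D(\mu)$ be such that $\mu-\gamma \in P^{+}$.
If $\gamma_{i} \ge 2$, then $\gamma-\alpha_{i} \in D(\mu)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:wt}\,(2), we may assume that $\supp\gamma$ is connected; it meets $I_{\mu}$.
We set $\gamma':=\gamma-\alpha_{i}$ and $J:=\{j \in I \mid \gamma'(j) > \mu(j)\}$.
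If $J=\emptyset$, then $\gamma' \in D(\mu)$ by Proposition~\ref{prop:wt}\,(2).
So we assume that $J \ne \emptyset$.
Every element of $J$ is a neighbor of $i$, and no two elements of $J$ are neighbors.
Let $\gamma''$ be obtained from $\gamma'$ by applying all of the $r_{j}$, $j \in J$;
it suffices to show that $\gamma'' \in D(\mu)$.

For $j \in J$, we have
$\gamma''_{j}=\mu(j)+\sum_{k \sim j}m_{jk}\gamma_{k}-m_{ji}-\gamma_{j}$.
Since $\gamma(j) \le \mu(j)$, we also have
$2\gamma_{j} \le \mu(j)+\sum_{k \sim j}m_{jk}\gamma_{k}$.
Combining these with \eqref{eq:A} and $\gamma_{i} \ge 2$, we obtain
\begin{equation} \label{eq:lower}
\gamma''_{j} \ge \frac{\mu(j)}{2}+(\gamma_{i}-2)+\sum_{k \sim j,\ k \ne i}\gamma_{k}.
\end{equation}
Hence $\gamma'' \in Q^{+}$. If $\gamma''_{j}=0$ for some $j \in J$, then $\mu(j)=0$,
and $i$ is the only neighbor of $j$ in $\supp\gamma$.
Therefore, $\supp\gamma''$ is connected, contains $i$, and meets $I_{\mu}$.

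We claim that $\gamma''(k) \le \mu(k)$ for all $k \ne i$.
For $k \in J$, this holds because $r_{k}$ has been applied.
If $k$ is a neighbor of some $j \in J$, then $\gamma''_{j} \ge \gamma_{k}=\gamma''_{k}$ by \eqref{eq:lower},
and hence $\gamma''(k) \le 0$ by \eqref{eq:basic}.
For the remaining $k$, we have $\gamma''(k)=\gamma'(k) \le \mu(k)$.
Thus we are done by Proposition~\ref{prop:wt}\,(2), unless $\gamma''(i) > \mu(i)$.

Assume that $\gamma''(i) > \mu(i)$. We set $n:=\gamma''_{i}=\gamma_{i}-1$, and take $j \in J$.
By \eqref{eq:basic} and \eqref{eq:lower},
\begin{equation*}
n-1 \le \gamma''_{j} \le \sum_{k \sim i}\gamma''_{k} \le n-1.
\end{equation*}
So equality holds throughout. By \eqref{eq:lower} again, $\mu(j)=0$,
and $j$ has no neighbor in $\supp\gamma$ other than $i$.
Since $\supp\gamma''$ is connected and meets $I_{\mu}$, we deduce that
$\gamma''=n\alpha_{i}+(n-1)\alpha_{j}$ and $\mu(i) \ge 1$.
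Now \eqref{eq:basic} gives $\gamma''(i) \le 2$, so that $\gamma''(i)=2$ and $\mu(i)=1$.
Hence $r_{i}\gamma''=(n-1)(\alpha_{i}+\alpha_{j})$,
which lies in $D(\mu)$ by \eqref{eq:basic} and Proposition~\ref{prop:wt}\,(2).
\end{proof}

For $\gamma \in D(\mu)$ and $i \in \supp\gamma$, we set
\begin{equation} \label{eq:cap}
c_{i}(\gamma):=\sum_{j \sim i,\ \gamma_{j} > 0}\bigl((m_{ij}-1)(\gamma_{j}-1)+1\bigr)-z_{i},
\qquad
z_{i}:=
\begin{cases}
1 & \text{if $\mu(i)=0$}, \\
0 & \text{if $\mu(i) > 0$}.
\end{cases}
\end{equation}
This number does not depend on $\gamma_{i}$.
By \eqref{eq:A}, the summand indexed by $j$ is at least $\gamma_{j}$.
Also, if $i$ has no neighbor in $\supp\gamma$, then $\mu(i) > 0$, and hence $c_{i}(\gamma)=0$. Thus,
\begin{equation} \label{eq:cap2}
c_{i}(\gamma) \ge 0, \qquad c_{i}(\gamma) \ge \gamma_{j}-1 \quad \text{for all $j \sim i$}.
\end{equation}

\begin{lem} \label{lem:cap}
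Let $\gamma \in D(\mu)$ and $i \in \supp\gamma$.
If $\gamma_{i} > c_{i}(\gamma)$, then $\gamma-\alpha_{i} \in D(\mu)$.
\end{lem}

\begin{proof}
We argue by induction on the height of $\gamma$.
If $\gamma(i) > \mu(i)$, then the assertion follows from Proposition~\ref{prop:wt}\,(1).
For $j \sim i$, we have $\gamma_{j} \le \gamma_{i}$ by \eqref{eq:cap2}, and hence $\gamma(j) \le 0$.
Therefore, if $\gamma(k) > \mu(k)$ for some $k \ne i$, then $k$ is not a neighbor of $i$.
In this case, $c_{i}(r_{k}\gamma)=c_{i}(\gamma)$ and $r_{k}(\gamma-\alpha_{i})=r_{k}\gamma-\alpha_{i}$,
and so we can apply the induction hypothesis to $r_{k}\gamma$.

Thus we may assume that $\mu-\gamma \in P^{+}$. By Lemmas~\ref{lem:wt}\,(2) and \ref{lem:two},
we may also assume that $\supp\gamma$ is connected and that $\gamma_{i}=1$; then $c_{i}(\gamma)=0$.
If $i$ has no neighbor in $\supp\gamma$, then $\gamma-\alpha_{i}=0$.
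Otherwise, $\mu(i)=0$, and $i$ has exactly one neighbor $j$ in $\supp\gamma$, for which $\gamma_{j}=1$.
Then the support of $\gamma':=\gamma-\alpha_{i}$ is connected and meets $I_{\mu}$.
If $\gamma'=\alpha_{j}$, then $\mu(j) > 0$, and so $\gamma' \in D(\mu)$.
If not, then $j$ has a neighbor in $\supp\gamma'$, and hence $\gamma'(j) \le 0$ by \eqref{eq:basic}.
It follows that $\mu-\gamma' \in P^{+}$, and we conclude by Proposition~\ref{prop:wt}\,(2).
\end{proof}

\begin{lem} \label{lem:one}
Let $\gamma \in D(\mu)$, let $C$ be a connected component of $\supp\gamma$, and let $E \subset C$.
Assume that
\begin{enumerate}
\item[{\rm(i)}] $\gamma_{i}=1$ for all $i \in E${\rm;}
\item[{\rm(ii)}] no two vertices of $C \setminus E$ are neighbors{\rm;}
\item[{\rm(iii)}] $\gamma_{w} \le c_{w}(\gamma)$ for all $w \in C \setminus E$.
\end{enumerate}
Then there exists $i \in E$ such that $\gamma-\alpha_{i} \in D(\mu)$.
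\end{lem}

\begin{proof}
We may assume that $C=\supp\gamma$.
For $w \in C \setminus E$, let $d_{w}$ be the number of neighbors of $w$ in $C$.
By (i) and (ii), condition (iii) reads
\begin{equation} \label{eq:deg}
1 \le \gamma_{w} \le d_{w}-z_{w}.
\end{equation}
In particular, every such $w$ has a neighbor in $E$, and so $E \ne \emptyset$.
Choose $i \in E$ whose distance from $C \cap I_{\mu}$ in the graph $C$ is largest.

Suppose that a component $K$ of $C \setminus \{i\}$ does not meet $I_{\mu}$.
Then every vertex of $K$ is farther from $C \cap I_{\mu}$ than $i$ is, and hence $K \cap E=\emptyset$.
By (ii), $K$ consists of a single vertex $w$.
This vertex satisfies $d_{w}=z_{w}=1$, which contradicts \eqref{eq:deg}.
Thus every component $K$ of $C \setminus \{i\}$ meets $I_{\mu}$.

For each such $K$, the element $\sum_{k \in K}\alpha_{k}$ lies in $D(\mu)$.
This is clear if $|K|=1$, and follows from \eqref{eq:basic} and Proposition~\ref{prop:wt}\,(2) otherwise.
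Hence $\zeta:=\sum_{k \in C \setminus \{i\}}\alpha_{k}$ lies in $D(\mu)$.
Now,
\begin{equation*}
\gamma-\alpha_{i}=\zeta+\sum_{w \in C \setminus E}(\gamma_{w}-1)\alpha_{w}.
\end{equation*}
If $\gamma_{w} \ge 2$, then $d_{w} \ge 2$ by \eqref{eq:deg}, and hence
\begin{equation*}
\mu(w)-\zeta(w) \ge (1-z_{w})+2(d_{w}-1)-2 \ge d_{w}-z_{w}-1 \ge \gamma_{w}-1.
\end{equation*}
By (ii), adding a multiple of one $\alpha_{w}$ does not change these pairings for the other $w$.
Therefore, $\gamma-\alpha_{i} \in D(\mu)$ by repeated use of Proposition~\ref{prop:wt}\,(1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{subsec:proof}

It remains to prove that (c) implies (a).
We construct a finite list of pairs $(i_{1},x_{1})$, $(i_{2},x_{2}),\dots$,
with $i_{k} \in I$ and $x_{k} \ge 1$, one pair at a time.

Suppose that the first $n \ge 0$ pairs have been chosen. We set
\begin{equation*}
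\gamma:=\beta-\sum_{l=1}^{n}x_{l}\alpha_{i_{l}}.
\end{equation*}
We call a vertex $j \in I$ used if it appears among $i_{1},\dots,i_{n}$, and unused otherwise.
Let $b_{j} \ge 0$ be the value that the bound $L_{n+1}$ in \eqref{eq:L} would take if $i_{n+1}=j$.
Namely,
\begin{equation} \label{eq:b}
b_{j}:=
\begin{cases}
\displaystyle \lambda(j)+\sum_{k \sim j}m_{jk}(\beta_{k}-\gamma_{k}) & \text{if $j$ is unused}, \\[6mm]
\displaystyle \sum_{n(j) < l \le n,\ i_{l} \sim j}(m_{ji_{l}}-1)x_{l} & \text{if $j$ is used},
\end{cases}
\end{equation}
where $n(j)$ is the largest $l \le n$ with $i_{l}=j$.
By \eqref{eq:A}, a used vertex $j$ has $b_{j}=0$ if and only if
no neighbor of $j$ appears in the list after position $n(j)$.

We say that the list is good if the following conditions hold:
\begin{enumerate}
\item[(G1)] $\gamma \in D(\mu)$;
\item[(G2)] $\gamma(j)-\mu(j) \le b_{j}$ for all $j \in \supp\gamma$,
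and the inequality is strict if $j$ is used and $b_{j}=0$;
\item[(G3)] $\gamma_{j}-c_{j}(\gamma) \le b_{j}$ for all $j \in \supp\gamma$
such that $j$ is used or $b_{j} > 0$.
\end{enumerate}

\begin{claim} \label{c:unused}
If (G1) holds, then (G2) and (G3) hold for every unused vertex $j \in \supp\gamma$.
In particular, the empty list is good.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:unused}.}
Since $\gamma_{j}=\beta_{j}$ and $\nu \in P^{+}$, we have
$\gamma(j)-b_{j}=\beta(j)-\lambda(j) \le \mu(j)$. This is (G2).

For (G3), let $k \sim j$ with $\beta_{k} > 0$; then $\beta_{k} \ge 2$ by \eqref{eq:hyp}.
We write $m:=m_{jk}$ and $t_{k}:=\beta_{k}-\gamma_{k} \ge 0$.
The contribution of $k$ to $b_{j}+c_{j}(\gamma)$ is
$mt_{k}+(m-1)(\gamma_{k}-1)+1$ if $\gamma_{k} > 0$, and $m\beta_{k}$ if $\gamma_{k}=0$.
In both cases, it is at least
\begin{equation*}
(m-1)(\beta_{k}-1)+1+t_{k}
=\frac{m\beta_{k}}{2}+\frac{(m-2)(\beta_{k}-2)}{2}+t_{k}
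\ge \frac{m\beta_{k}}{2}+t_{k}.
\end{equation*}
Summing over $k$, we obtain
\begin{equation} \label{eq:unused}
b_{j}+c_{j}(\gamma)-\gamma_{j} \ge
\Bigl(\lambda(j)-\frac{\beta(j)}{2}\Bigr)+\sum_{k}t_{k}-z_{j}.
\end{equation}
The term in parentheses is nonnegative by \eqref{eq:hyp}.
Hence we are done unless $z_{j}=1$ and all $t_{k}$ are zero.
In that case, $\lambda(j)=b_{j} > 0$ and $\beta(j) \le \lambda(j)+\mu(j)=\lambda(j)$,
so the term in parentheses is positive.
The left-hand side of \eqref{eq:unused} is then an integer greater than $-1$. \qed

\begin{claim} \label{c:choice}
Assume that the list is good, that $\gamma \ne 0$, and that $\mu-\gamma \in P^{+}$.
Then there exists $i \in \supp\gamma$ such that $b_{i} > 0$ and $\gamma-\alpha_{i} \in D(\mu)$.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:choice}.}
Let $C$ be a component of $\supp\gamma$, and set $E:=\{i \in C \mid b_{i} > 0\}$.
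By Lemma~\ref{lem:two}, we may assume that $\gamma_{i}=1$ for all $i \in E$.

Suppose that $C$ contains an unused vertex.
Let $U$ be the component containing it in the set of unused vertices of $\supp\beta$; then $U \subset C$.
Either some vertex of $U$ has a used neighbor, or $U$ is a component of $\supp\beta$,
in which case it meets $I_{\lambda}$ by (c).
In both cases, some $i \in U$ has $b_{i} > 0$.
But $\gamma_{i}=\beta_{i} \ge 2$, contrary to our assumption.

Thus all vertices of $C$ are used.
If $j,k \in C$ are neighbors with $n(j) < n(k)$, then $b_{j} > 0$.
Hence no two vertices of $C \setminus E$ are neighbors.
Also, $\gamma_{w} \le c_{w}(\gamma)$ for $w \in C \setminus E$ by (G3).
The claim now follows from Lemma~\ref{lem:one}. \qed

\medskip

Assume that the list is good and that $\gamma \ne 0$.
We choose a vertex $i \in \supp\gamma$ and an integer $y \ge 1$ as follows.

\paragraph{Case 1.}
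If $\mu-\gamma \notin P^{+}$, then we take $i$ with $\gamma(i) > \mu(i)$,
and set $y:=\gamma(i)-\mu(i)$.

\paragraph{Case 2.}
If $\mu-\gamma \in P^{+}$, then we take $i$ as in Claim~\ref{c:choice}, and set $y:=1$.

\medskip

In both cases, we have $\gamma-y\alpha_{i} \in D(\mu)$ and $1 \le y \le b_{i}$;
in Case~1, this follows from Proposition~\ref{prop:wt}\,(1) and (G2).
We append to the list the pair $(i,x)$, where
\begin{equation} \label{eq:x}
x:=\max\bigl\{y,\ \gamma_{i}-c_{i}(\gamma)\bigr\}.
\end{equation}
By (G3) and the choice of $y$,
\begin{equation} \label{eq:range}
\gamma(i)-\mu(i) \le x \le b_{i}.
\end{equation}
Since $b_{i} > 0$, we have $i \ne i_{n}$ if $n \ge 1$.

\begin{claim} \label{c:step}
The extended list is good.
\end{claim}

\noindent
{\it Proof of Claim~\ref{c:step}.}
We write $\gamma':=\gamma-x\alpha_{i}$ and $b'_{j}$ for the data of the extended list.
Starting from $\gamma-y\alpha_{i} \in D(\mu)$ and applying Lemma~\ref{lem:cap} $x-y$ times,
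we obtain $\gamma' \in D(\mu)$. This is (G1).
By Claim~\ref{c:unused}, it remains to check (G2) and (G3) for used vertices $j \in \supp\gamma'$.
Nothing changes unless $j=i$ or $j \sim i$.

For $j=i$, we have $b'_{i}=0$. Also, $\gamma'(i)-\mu(i) \le -x < 0$ by \eqref{eq:range},
and $\gamma'_{i} \le c_{i}(\gamma)=c_{i}(\gamma')$ by \eqref{eq:x}.

Let $j \sim i$, and write $m:=m_{ji}$. Then $b'_{j}=b_{j}+(m-1)x > 0$.
The difference $c_{j}(\gamma)-c_{j}(\gamma')$ is $(m-1)x$ if $\gamma'_{i} > 0$,
and is $(m-1)(x-1)+1 \le (m-1)x$ if $\gamma'_{i}=0$. Hence (G3) persists for $j$.
Since $\gamma'(j)=\gamma(j)+mx$, condition (G2) for $j$ amounts to
\begin{equation} \label{eq:need}
b_{j}+\mu(j)-\gamma(j) \ge x.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:cap2},
\begin{equation} \label{eq:bounds}
\gamma(i)-\mu(i) \le 2(\gamma_{i}-\gamma_{j}), \qquad
\gamma_{i}-c_{i}(\gamma) \le \gamma_{i}-\gamma_{j}+1.
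\end{equation}
Assume first that $\gamma_{i} > \gamma_{j}$.
Then $x \le 2(\gamma_{i}-\gamma_{j})$ by \eqref{eq:bounds},
while $-\gamma(j) \ge 2(\gamma_{i}-\gamma_{j})$ by \eqref{eq:basic}. This gives \eqref{eq:need}.
Assume next that $\gamma_{i} \le \gamma_{j}$.
Then \eqref{eq:bounds} shows that we are in Case~2 and that $x=1$.
In particular, $\mu(j)-\gamma(j) \ge 0$, and so \eqref{eq:need} holds if $b_{j} > 0$.
If $b_{j}=0$, then it holds by the strict inequality in (G2). \qed

\medskip

The height of $\gamma \in Q^{+}$ decreases at each step.
Hence we arrive at a list $(i_{1},x_{1}),\dots,(i_{n},x_{n})$ with $\gamma=0$.
We extend $(i_{1},\dots,i_{n})$ to an infinite sequence as in Section~\ref{subsec:crystal},
and set $\bx:=(x_{1},\dots,x_{n},0,0,\dots)$, so that $|\bx|=\beta$.
By the second inequality in \eqref{eq:range}, the sequence $\bx$ is $\lambda$-tame.
Therefore, $\bx \in B(\lambda)$ by Proposition~\ref{prop:tame}.

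For $1 \le k \le n$, the element $\gamma^{(k)}:=\sum_{l \ge k}x_{l}\alpha_{i_{l}}$
is the value of $\gamma$ just before the $k$-th pair was chosen.
By \eqref{eq:sigma} and the first inequality in \eqref{eq:range},
\begin{equation*}
\sigma_{k}(\bx)=\gamma^{(k)}(i_{k})-x_{k} \le \mu(i_{k}).
\end{equation*}
Also, $\sigma_{k}(\bx)=0$ for $k > n$.
Thus $\ve_{i}(\bx) \le \mu(i)$ for all $i \in I$,
and Theorem~\ref{thm:crystal}\,(2) shows that $V(\nu) \subset V(\lambda) \otimes V(\mu)$.
This proves Theorem~\ref{thm:main}. \qed

\end{document}
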